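# A short proof of the equilibrium fluctuation theorem for exclusion with a slow bond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franco, Gonçalves and Neumann proved that the equilibrium density field of symmetric exclusion with one bond of rate $\alpha n^{-\beta}$ converges to an Ornstein–Uhlenbeck process, with a phase transition at $\beta=1$. We give a short proof that treats all $\beta\in[0,\infty]$ together. Conditionally on the stirring permutations, the field is a sum of independent variables, and this gives both the Gaussian limit and tightness. The phase transition is the limit of one coefficient in an explicit Green function. We also prove the accompanying theorems for the current and the tagged particle.

## 1. Statement and previous work

### The theorem

Fix $\alpha>0$, $\beta\in[0,\infty]$ and $\rho\in(0,1)$, and put $\chi=\rho(1-\rho)$. Let $c_x=1$ for $x\ne-1$, and let $c_{-1}=c=\alpha n^{-\beta}$ (with $c=0$ if $\beta=\infty$). The process $\eta_t\in\{0,1\}^{\mathbb Z}$ exchanges the occupations of $x$ and $x+1$ at rate $n^2c_x$, so time is already on the diffusive scale. It starts from the Bernoulli product measure $\nu_\rho$. The density field is
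$$Y^n_t(H)=n^{-1/2}\sum_x H(x/n)\,(\eta_t(x)-\rho).$$

Put $\gamma=\lim_n nc$. Thus $\gamma=\infty,\alpha,0$ according as $\beta<1$, $\beta=1$, $\beta>1$. Let $\Delta H=H''$, the derivative being taken off the origin, on the domain
$$\mathcal D=\{H\in W^{2,2}(\mathbb R\setminus\{0\}):\ H'(0^+)=H'(0^-)=\gamma\,(H(0^+)-H(0^-))\}.$$
For $\gamma=\infty$ this means $\mathcal D=W^{2,2}(\mathbb R)$. Integration by parts shows that $\Delta$ is symmetric in $L^2(\mathbb R)$, with
$$\mathcal E(H):=-\langle H,\Delta H\rangle=\int H'(u)^2\,du+\mathbf 1_{\{\beta=1\}}\,\alpha^{-1}H'(0^+)^2. \tag{1}$$
We check in Step 1 that $\Delta$ is self-adjoint. Then $T_t=e^{t\Delta}$ is the heat semigroup with no boundary condition ($\beta<1$), the Robin-type condition ($\beta=1$), or the Neumann condition ($\beta>1$).

Let $\mathcal S_*$ be the space of right-continuous functions that are smooth off the origin and have all the seminorms $\sup_{u\ne0}(1+|u|^\ell)|H^{(j)}(u)|$ finite. Let $\mathcal S=\mathcal S_*$ if $\beta\ge1$, and let $\mathcal S$ be the Schwartz space $\mathcal S(\mathbb R)$ if $\beta<1$.

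**Theorem 1.** *For every $\tau>0$, $Y^n$ converges in law in the Skorokhod space $D([0,\tau],\mathcal S')$ to a continuous centred Gaussian process $Y$ with*
$$E[Y_s(G)Y_t(H)]=\chi\,\langle G,T_{|t-s|}H\rangle. \tag{2}$$
*The convergence also holds with $\mathcal S$ replaced by any closed subspace. For every $H\in\mathcal S\cap\mathcal D$, the processes*
$$M_t(H)=Y_t(H)-Y_0(H)-\int_0^tY_s(H'')\,ds\quad\text{and}\quad M_t(H)^2-2\chi t\,\mathcal E(H) \tag{3}$$
*are martingales in the filtration of $Y$.*

The martingale problem (3), with the white-noise initial law given by (2), is the definition in [FGN] of the Ornstein–Uhlenbeck process
$$dY=\Delta_\beta Y\,dt+\sqrt{2\chi}\,\nabla_\beta\,d\mathcal W.$$
So Theorem 1 contains the main theorem of [FGN]. Two points of comparison should be noted.

- The test space of [FGN] was replaced in the corrigendum [FGN′] by $\mathcal S_\beta=\{H\in\mathcal S: H^{(2j)}\in\mathcal D\text{ for all }j\ge0\}$. Both versions are closed subspaces of $\mathcal S$ contained in $\mathcal D$, so Theorem 1 covers both.
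- The quantity $\mathcal E(H)$ is written $\|\nabla_\beta H\|_{2,\beta}^2$ in [FGN], where the factor $\alpha^{-1}$ of (1) is missing. That factor is forced by the quadratic variation computed there, and it appears in the later papers [EFGNT, CGJ].

### Previous proofs

The simplest proof of the full theorem that I know of is that of [FGN, FGN′]. It consists of:

1. a Dynkin decomposition, whose error term is treated separately in the three regimes;
2. a local replacement lemma and further bounds based on the Kipnis–Varadhan $H_{-1}$ inequality;
3. Aldous' criterion for the terms of the decomposition, and a fourth-moment martingale inequality to pass to the limit;
4. an explicit Robin semigroup and its regularity on the test space;
5. the Holley–Stroock uniqueness argument, to identify limit points.

The related work also proceeds through martingale problems. Farfan, Simas and Valentim [FSV] had treated general conductances on the torus, including a critical slow bond. Erhard, Franco, Gonçalves, Neumann and Tavares [EFGNT] treat $\beta=1$ out of equilibrium, using correlation and local time estimates. Cardoso, Gonçalves and Jiménez-Oviedo [CGJ] treat long jumps, using several replacement lemmas.

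### What is new

The contribution is the proof. Convergence is obtained without any of items 1–5 and without imposing the Robin or Neumann condition on test functions. The proof uses one Green function, one variance bound, and two short computations with independent variables. In particular, tightness follows directly from the independence of the stirring on disjoint time intervals.

Several ideas are borrowed.

- The stirring construction is due to Harris [H]. Conditioning on it is the method of Arratia [A] and De Masi–Ferrari [DF] for the tagged particle and the current in the homogeneous model; see also [PS].
- The martingale in Lemma 2 is of the kind used for hydrodynamic limits by Nagy [N] and Faggionato [F].
- The scaling limit of a single walk was found by Erhard, Franco and da Silva [EFS] using local times. The critical limit process and its resolvent are due to Lejay [L]. We need less than this and prove it directly.

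Apart from textbook facts, only the following two general convergence criteria are quoted.

**(B)** [B, Theorem 13.5]. Suppose real càdlàg processes $Z^n$ converge in finite-dimensional distributions to a continuous process $Z$, and
$$E[(Z^n_t-Z^n_s)^2(Z^n_s-Z^n_r)^2]\le C(t-r)^2\qquad(r\le s\le t,\ n\ge1).$$
Then $Z^n\Rightarrow Z$ in $D([0,\tau],\mathbb R)$.

**(M)** [M, Theorems 4.1 and 5.3]. Let $\mathcal N$ be a nuclear Fréchet space and let $Z^n$ have paths in $D([0,\tau],\mathcal N')$. Suppose $Z^n(H)$ is tight for every $H\in\mathcal N$, and all vectors $(Z^n_{t_j}(H^j))_{j\le m}$ converge in law. Then $Z^n$ converges in law in $D([0,\tau],\mathcal N')$.

Mitoma's criterion is also used in [FGN]. It applies to every closed subspace of $\mathcal S_*$, because $\mathcal S_*$ is a quotient of $\mathcal S(\mathbb R)^2$ and hence nuclear.

## 2. Stirring

For functions on $\mathbb Z$, write $\langle f,g\rangle_n=\frac1n\sum_xf(x)g(x)$, with norm $\|\cdot\|_n$, and $\nabla f(x)=f(x+1)-f(x)$. The generator of one particle is the bounded self-adjoint operator
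$$Af(x)=n^2\big(c_x\nabla f(x)-c_{x-1}\nabla f(x-1)\big).$$
Put $P_t=e^{tA}$ and $\mathcal E_n(f)=-\langle f,Af\rangle_n=n\sum_xc_x(\nabla f(x))^2$.

Give the bonds $\{x,x+1\}$ independent Poisson clocks of rates $n^2c_x$, independent of $\eta_0$. When a clock rings, swap the contents of its two sites. In any bounded time interval the silent bonds almost surely cut $\mathbb Z$ into finite pieces, so this is well defined.

Let $\sigma_{s,t}(x)$ be the position at time $t$ of the content of site $x$ at time $s$, and let $\sigma_t=\sigma_{0,t}$. These are permutations of $\mathbb Z$, and $\eta_t=\eta_0\circ\sigma_t^{-1}$. We use three immediate facts.

- For $r\le s\le t$ we have $\sigma_{r,t}=\sigma_{s,t}\circ\sigma_{r,s}$. The two factors are independent, and $\sigma_{s,t}$ has the law of $\sigma_{t-s}$.
- The path $t\mapsto\sigma_t(x)$ is the walk with generator $A$, so $E[f\circ\sigma_t]=P_tf$.
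- Composition with a permutation preserves $\langle\cdot,\cdot\rangle_n$.

The last two facts, the spectral theorem and $1-e^{-z}\le z$ give, for $f\in\ell^2$,
$$E\|f\circ\sigma_t-f\|_n^2=2\langle f,f-P_tf\rangle_n\le2t\,\mathcal E_n(f). \tag{4}$$

Call $H:\mathbb R\to\mathbb R$ *admissible* if it has finitely many discontinuities and $|H(u)|\le C/(1+u^2)$. Write $H_n(x)=H(x/n)$. For admissible $H$, a change of summation variable gives the basic identity
$$Y^n_t(H)=W(H_n\circ\sigma_t),\qquad\text{where } W(a)=n^{-1/2}\sum_xa(x)(\eta_0(x)-\rho). \tag{5}$$
If $a$ depends only on the clocks, then conditionally on the clocks $W(a)$ is a sum of independent centred variables, with variance $\chi\|a\|_n^2$.

## 3. Proof of Theorem 1

### Step 1. One particle

**Lemma 1.** *The operator $\Delta$ is self-adjoint. For admissible $G,H$ and $t\ge0$,*
$$\langle G_n,P_tH_n\rangle_n\to\langle G,T_tH\rangle.$$

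*Proof.* We write down both resolvents. Fix $\lambda=k^2$ with $k>0$.

*The continuum.* Put $\phi(u)=\operatorname{sgn}(u)e^{-k|u|}$ and
$$R(u,v)=\frac{e^{-k|u-v|}+\theta\,\phi(u)\phi(v)}{2k},\qquad\theta=\frac{k}{k+2\gamma}. \tag{6}$$
For $F\in L^2$, the function $U=\int R(\cdot,v)F(v)\,dv$ lies in $W^{2,2}(\mathbb R\setminus\{0\})$ and solves $\lambda U-U''=F$ off the origin. Moreover,
$$U'(0^\pm)=\frac{1-\theta}2\langle\phi,F\rangle,\qquad U(0^+)-U(0^-)=\frac\theta k\langle\phi,F\rangle,$$
so $U\in\mathcal D$. Thus $\Delta$ is symmetric and nonpositive, and $\lambda-\Delta$ is onto. Hence $\Delta$ is self-adjoint, and $R$ is the kernel of $(\lambda-\Delta)^{-1}$.

*The lattice.* Let $q\in(0,1)$ solve $n^2(q+q^{-1}-2)=\lambda$. Then $n(1-q)=k\sqrt q\to k$. Put
$$e_y(x)=q^{|x-y|},\qquad \psi(x)=\begin{cases}q^x,&x\ge0,\\-q^{-1-x},&x<0,\end{cases}\qquad d=\mathbf 1_{\{0\}}-\mathbf 1_{\{-1\}}.$$
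The function $n^{-2}Af$ is the ordinary discrete Laplacian of $f$ plus $(1-c)(f(0)-f(-1))\,d$. Since $e_y(0)-e_y(-1)=(1-q)\psi(y)$, substitution gives
$$\begin{aligned}
n^{-2}(\lambda-A)e_y&=(q^{-1}-q)\mathbf 1_{\{y\}}-(1-c)(1-q)\psi(y)\,d,\\
n^{-2}(\lambda-A)\psi&=(q^{-1}-1+2c)\,d.
\end{aligned}$$
Eliminating $d$, we find $(\lambda-A)^{-1}f(x)=\frac1n\sum_yR_n(x,y)f(y)$, where
$$R_n(x,y)=\frac{q^{|x-y|}+\theta_n\psi(x)\psi(y)}{n(q^{-1}-q)},\qquad\theta_n=\frac{(1-c)\,n(1-q)}{n(q^{-1}-1)+2nc}. \tag{7}$$

*The limit.* Since $nc\to\gamma$, we have $\theta_n\to\theta$. This is the whole phase transition. It follows that $R_n(\lfloor nu\rfloor,\lfloor nv\rfloor)\to R(u,v)$ boundedly and almost everywhere. By dominated convergence, for every $\lambda>0$,
$$\int_0^\infty e^{-\lambda t}\langle H_n,P_tH_n\rangle_n\,dt\ \longrightarrow\ \int_0^\infty e^{-\lambda t}\langle H,T_tH\rangle\,dt .$$
The functions $t\mapsto\langle H_n,P_tH_n\rangle_n$ are nonincreasing and uniformly bounded, and $t\mapsto\langle H,T_tH\rangle$ is continuous. Helly's selection theorem and uniqueness of Laplace transforms therefore give convergence at every $t>0$. At $t=0$ the claim is convergence of Riemann sums. Polarization gives the case $G\ne H$. ∎

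### Step 2. A variance bound

**Lemma 2.** *For $f,g\in\ell^2$,*
$$\operatorname{Var}\langle f,g\circ\sigma_t\rangle_n\le\frac2n\,\|f\|_\infty^2\|g\|_n^2 .$$

*Proof.* Since $|\langle f,g\circ\sigma_t\rangle_n|\le\|f\|_n\|g\|_n$, we may truncate $f$ and assume that it has finite support. Then $\zeta_s=f\circ\sigma_s^{-1}$ jumps at a bounded rate. The conditional expectation of $\langle f,g\circ\sigma_t\rangle_n$ given the clocks up to time $s$ is the bounded martingale
$$N_s=\langle\zeta_s,P_{t-s}g\rangle_n .$$
It is smooth between jumps. When the bond $\{x,x+1\}$ rings, which happens at rate $n^2c_x$, it jumps by $-\frac1n\nabla\zeta_{s-}(x)\,\nabla P_{t-s}g(x)$. The variance of $N_t$ is the expected sum of the squared jumps, so
$$\operatorname{Var}N_t=E\int_0^t\sum_xc_x(\nabla\zeta_s(x))^2(\nabla P_{t-s}g(x))^2\,ds\le\frac{4\|f\|_\infty^2}{n}\int_0^t\mathcal E_n(P_sg)\,ds .$$
Since $\frac d{ds}\|P_sg\|_n^2=-2\mathcal E_n(P_sg)$, the last integral is at most $\frac12\|g\|_n^2$. ∎

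### Step 3. Finite-dimensional distributions

Take admissible $H^1,\dots,H^m$ and times $t_1,\dots,t_m$. By (5),
$$\sum_jY^n_{t_j}(H^j)=W(a),\qquad a=\sum_jH^j_n\circ\sigma_{t_j}.$$
Both $\|a\|_\infty$ and $\|a\|_n$ are bounded by a deterministic constant $K$ independent of $n$.

Taylor's formula gives $|Ee^{iz(\eta_0(x)-\rho)}-e^{-\chi z^2/2}|\le|z|^3$ for real $z$. Comparing two products factor by factor, we get
$$\Big|E\big[e^{iW(a)}\mid\text{clocks}\big]-e^{-\chi\|a\|_n^2/2}\Big|\le n^{-3/2}\sum_x|a(x)|^3\le\frac{K^3}{\sqrt n}.$$

Now expand $\|a\|_n^2$. For $t_j\le t_l$,
$$\langle H^j_n\circ\sigma_{t_j},H^l_n\circ\sigma_{t_l}\rangle_n=\langle H^j_n,H^l_n\circ\sigma_{t_j,t_l}\rangle_n .$$
The mean of this variable tends to $\langle H^j,T_{t_l-t_j}H^l\rangle$ by Lemma 1, and its variance tends to zero by Lemma 2. Hence
$$Ee^{iW(a)}\to\exp\Big(-\frac\chi2\sum_{j,l}\langle H^j,T_{|t_l-t_j|}H^l\rangle\Big).$$
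Scalars can be absorbed into the $H^j$. So, for all admissible test functions, the finite-dimensional distributions converge to the centred Gaussian ones with covariance (2). The covariances converge too, because $EW(a)^2=\chi E\|a\|_n^2$.

### Step 4. Convergence of paths

Fix $H\in\mathcal S$. First, $C_H:=\sup_n\mathcal E_n(H_n)$ is finite. The ordinary bonds contribute at most $\int (H')^2$, by Cauchy–Schwarz. The slow bond contributes $nc\,(H(0)-H(-1/n))^2$, which is bounded because either $nc$ is bounded or $H$ is Lipschitz.

Let $r\le s\le t$. By (5), the increments of $Y^n(H)$ over $[s,t]$ and $[r,s]$ are $W(a)$ and $W(b)$, where
$$a=H_n\circ\sigma_t-H_n\circ\sigma_s,\qquad b=H_n\circ\sigma_s-H_n\circ\sigma_r .$$
The key point is that the norms
$$\|a\|_n=\|H_n\circ\sigma_{s,t}-H_n\|_n,\qquad\|b\|_n=\|H_n\circ\sigma_{r,s}-H_n\|_n$$
are **independent**. Expanding the fourth power of a sum of independent centred variables gives
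$$E[W(a)^4\mid\text{clocks}]\le(3\chi^2+\chi)\|a\|_n^4\le\|a\|_n^4,$$
and likewise for $b$. By conditional Cauchy–Schwarz, independence and (4),
$$E[W(a)^2W(b)^2]\le E\|a\|_n^2\;E\|b\|_n^2\le4C_H^2(t-s)(s-r)\le C_H^2(t-r)^2 .$$

Also $EW(a)^2\le2\chi C_H(t-s)$ by (4). So the Gaussian limit of $Y^n(H)$ has a continuous version, by Kolmogorov's criterion. Now (B) shows that $Y^n(H)$ converges to it in $D([0,\tau],\mathbb R)$.

By Step 3 and (M), $Y^n\Rightarrow Y$ in $D([0,\tau],\mathcal S')$, and the same argument applies to any closed subspace of $\mathcal S$. Almost surely $Y(H)$ is continuous for all $H$ in a countable dense set. Hence $Y$ has no jumps and is continuous.

### Step 5. The limit satisfies (3)

Let $H\in\mathcal S\cap\mathcal D$, $G\in\mathcal S$ and $r\le s\le t$. By (2),
$$E\big[Y_r(G)(M_t(H)-M_s(H))\big]=\chi\Big\langle G,\ T_{t-r}H-T_{s-r}H-\int_s^tT_{v-r}\Delta H\,dv\Big\rangle=0 .$$
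All these variables are jointly Gaussian, so each increment of $M(H)$ is independent of the past of $Y$. The increments are also stationary, so $EM_t(H)^2$ is linear in $t$.

To find the slope, let $t\downarrow0$. The integral in (3) is $O(t)$ in $L^2$, while
$$E(Y_t(H)-Y_0(H))^2=2\chi\langle H,H-T_tH\rangle=2\chi t\,\mathcal E(H)+o(t).$$
Thus $EM_t(H)^2=2\chi t\,\mathcal E(H)$, and both processes in (3) are martingales. This proves Theorem 1. ∎

## 4. The current and the tagged particle

We now derive the other two limit theorems of [FGN]. Fix $u\in\mathbb R$. Let $J^n(t)$ be the net number of particles that cross from $\lfloor un\rfloor-1$ to $\lfloor un\rfloor$ by time $t$. Let $X^n(t)$ be the displacement of a particle started at $\lfloor un\rfloor$, under $\nu_\rho$ conditioned on that site being occupied. Put
$$p_t(z)=(4\pi t)^{-1/2}e^{-z^2/4t},\qquad\Phi_{2t}(z)=\int_z^\infty p_t(w)\,dw .$$

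**Theorem 2.** *In finite-dimensional distributions, $J^n/\sqrt n\to J$ and $X^n/\sqrt n\to J/\rho$. Here $J$ is centred Gaussian, with*
$$E[J(t)J(s)]=\chi\,\big(V(t)+V(s)-V(|t-s|)\big),$$
*where $V(0)=0$ and*
$$V(t)=\sqrt{t/\pi}-\int_0^\infty e^{-2\gamma z}\,\Phi_{2t}(2|u|+z)\,dz . \tag{8}$$

An integration by parts turns (8) into the formulas of [FGN], in which $u$ should be read as $|u|$:
$$V(t)=\begin{cases}\sqrt{t/\pi},&\beta<1,\\[2pt] \sqrt{t/\pi}+\dfrac{e^{4\alpha|u|+4\alpha^2t}\,\Phi_{2t}(2|u|+4\alpha t)-\Phi_{2t}(2|u|)}{2\alpha},&\beta=1,\\[6pt] \sqrt{t/\pi}\,(1-e^{-u^2/t})+2|u|\,\Phi_{2t}(2|u|),&\beta>1.\end{cases}$$
The limits $\alpha\to0$ and $\alpha\to\infty$ of the critical covariance are immediate from (8).

*Proof.* **Convergence of the current.** We use the ramp approximation of Rost and Vares [RV]. The current through a bond $\{m-1,m\}$ is the finite sum
$$\sum_x\eta_0(x)\big(\mathbf 1_{\{\sigma_t(x)\ge m\}}-\mathbf 1_{\{x\ge m\}}\big). \tag{9}$$
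The brackets sum to zero, since each swap at this bond moves one content in each direction. So we may replace $\eta_0(x)$ by $\eta_0(x)-\rho$. Currents through adjacent bonds differ by at most one, so we may also take $m=\lceil un\rceil$. It therefore suffices to study $I_t(h)$, where
$$h=\mathbf 1_{[u,\infty)},\qquad I_t(F)=W(F_n\circ\sigma_t-F_n).$$

The ramps $G^L(v)=(1-(v-u)/L)^+h(v)$ are admissible. By Step 3, $I_t(G^L)=Y^n_t(G^L)-Y^n_0(G^L)$ converges to a centred Gaussian process, in finite-dimensional distributions and in covariance.

For $L'>L$, the function $F=G^{L'}-G^L$ is Lipschitz with compact support, and $\int(F')^2=1/L-1/L'$. Hence $\mathcal E_n(F_n)\le\max(1,\alpha)/L$. Apply (4) to $F_n$ and let $L'\to\infty$ using Fatou's lemma. This gives
$$\sup_nE\big(I_t(h)-I_t(G^L)\big)^2\le Ct/L. \tag{10}$$
By this uniform approximation, $I_t(h)$ also converges, in finite-dimensional distributions and in covariance, to a centred Gaussian process $J$. Like $J^n$, it has stationary increments.

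**The variance.** It remains to show that $V(t):=EJ(t)^2/(2\chi)$ is given by (8). It is the limit of
$$V_n(t)=\tfrac12E\|h_n\circ\sigma_t-h_n\|_n^2=\frac1n\sum_{x<m\le y}P(\sigma_t(x)=y).$$
By (10) with $L=1$, we have $V_n(t)\le C(1+t)$. Also by (10), $V$ is the locally uniform limit of $\langle G^L,G^L-T_tG^L\rangle$ as $L\to\infty$, so it is continuous.

By (7), $|R_n(x,y)|\le Cq^{|x-y|}$, and $q^n\to e^{-k}$. Dominated convergence gives
$$\int_0^\infty e^{-k^2t}V(t)\,dt=\lim_n\frac1{n^2}\sum_{x<m\le y}R_n(x,y)=\iint_{v<u<w}R(v,w)\,dv\,dw=\frac1{2k^3}-\frac{e^{-2k|u|}}{2k^2(k+2\gamma)} .$$
At $\lambda=k^2$, the Laplace transforms in $t$ of $\sqrt{t/\pi}$ and of $\Phi_{2t}(z)$, $z\ge0$, are $1/(2k^3)$ and $e^{-kz}/(2k^2)$. So the right side of (8) has the same transform as $V$, which proves (8).

**The tagged particle.** We use the order of the particles, as in [DGL, DF]. Now let $m=\lfloor un\rfloor$. By (9), setting $\eta_0(m)=1$ changes the current by at most one. So $J^n/\sqrt n\to J$ under the conditioned law as well.

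Fix $t$. Define $S:\mathbb Z\to\mathbb Z$ by $S(0)=0$ and $S(j+1)-S(j)=\eta_t(m+j)$. Particles keep their order, so $J^n(t)=S(X^n(t))$.

Under $\nu_\rho$, the steps of $S$ are i.i.d. with mean $\rho$. By the strong law of large numbers,
$$B_\varepsilon=\sup_{j\in\mathbb Z}\big(|S(j)-\rho j|-\varepsilon|j|\big)$$
is almost surely finite for each $\varepsilon>0$, and its law does not depend on $n$. Thus $B_\varepsilon/\sqrt n\to0$ in probability. This remains true after conditioning on an event of probability $\rho$.

We have $|J^n(t)-\rho X^n(t)|\le\varepsilon|X^n(t)|+B_\varepsilon$. For $\varepsilon\le\rho/2$ this implies
$$|J^n(t)-\rho X^n(t)|\le\frac{2\varepsilon}\rho|J^n(t)|+2B_\varepsilon .$$
Since $J^n(t)/\sqrt n$ is tight and $\varepsilon$ is arbitrary, $(J^n(t)-\rho X^n(t))/\sqrt n\to0$ in probability. ∎

## Appendix. Uniqueness for the martingale problem

The proofs above do not use uniqueness. But [FGN, FGN′] define the limit as *the* solution of (3) on $\mathcal S_\beta$, so we include a proof in order to borrow nothing from those papers.

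The Laplace transform of $p_t(z)$ is $e^{-k|z|}/(2k)$. Inverting (6) shows that $T_t$ has the kernel
$$p_t(u-v)+\operatorname{sgn}(uv)\Big[p_t(w)-\int_0^\infty2\gamma e^{-2\gamma z}p_t(w+z)\,dz\Big],\qquad w=|u|+|v|,$$
where the bracket is read as zero if $\gamma=\infty$. The bracket lies in $[0,p_t(u-v)]$, so $|T_tH|\le2\,p_t*|H|$.

Let $H\in\mathcal S_\beta$. Then $T_tH$ lies in the domain of every power of $\Delta$, and $(T_tH)^{(2j)}=T_tH^{(2j)}$. The kernel bound shows that these even derivatives decay rapidly, uniformly in $t\le\tau$. So do the odd ones, because $\sup|F'|\le2\sup|F|+\sup|F''|$ on unit intervals. Hence $\{T_tH:t\le\tau\}$ is a bounded subset of $\mathcal S_\beta$. Applying this to $H^{(4)}$ in the formula
$$T_sH-T_tH-(s-t)T_tH''=\int_t^s(s-r)\,T_rH^{(4)}\,dr$$
shows that $t\mapsto T_tH$ is differentiable in $\mathcal S_\beta$, with derivative $T_tH''$.

Now let $Y$ be any continuous $\mathcal S_\beta'$-valued solution of (3), and put $U_s=Y_s-M_s$. Then $\frac d{ds}U_s(H)=Y_s(H'')$. Along each path, $\{Y_s:s\le\tau\}$ is equicontinuous by the Banach–Steinhaus theorem. So the product rule applies, and gives $\frac d{ds}U_s(T_{t-s}H)=M_s(T_{t-s}H'')$. Integrating,
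$$Y_t(H)=Y_0(T_tH)+M_t(H)+\int_0^tM_s(T_{t-s}H'')\,ds .$$
The continuous martingales $M(H)$ are linear in $H$ and have prescribed deterministic brackets. By Lévy's theorem they form a Gaussian family with prescribed covariance, independent of $Y_0$. The last display then shows that the law of $Y_0$ determines the law of $Y$. ∎
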